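\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=24mm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{ntt}[Thm]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{ex}[Thm]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ST}{\overline{\mathrm{ST}}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
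\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Canonical modifications along weak higher $\Theta$-strata]
{Canonical modifications along weak higher $\Theta$-strata
over valuation rings and higher-dimensional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the semistable reduction theorem for higher $\Theta$-strata,
including uniqueness of the modification, for all rational polyhedral cones,
all valuation rings, and all quasi-separated algebraic stacks with affine
stabilizers that are locally of finite type over a noetherian ring. The strata
may be weak, as they often are in positive and mixed characteristic. The
elementary modifications of a given family are all induced by a single one,
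which is described by a polyhedron.

For small cones, and always in rank one, these modifications exist in
families. In particular, the complement of a $\Theta$-stratum is a retract of
a canonical weighted blow-up of the ambient stack.
\end{abstract}

\maketitle

\section{Introduction}

When semistable sheaves degenerate to an unstable one, Langton \cite{La}
improves the limit by modifying the family along the Harder--Narasimhan
filtration. In the theory of \cite{HL}, a filtration of a point of an
algebraic stack $\cM$ is a morphism from $\Theta=[\A^1/\G_m]$. A
$\Theta$-stratum is a union $\cZ^+$ of components of $\Map(\Theta,\cM)$ for
which the evaluation $\ev\colon\cZ^+\to\cM$ at $1$ is a closed immersion.
Alper, Halpern-Leistner and Heinloth \cite[Theorem 6.3]{AHLH} extended
Langton's theorem to such strata.

Motivated by degenerations in irrational directions, Odaka \cite{Od} replaced
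$\A^1$ by the affine toric variety of a cone $\tau$ of dimension $r$, which
gives \emph{higher $\Theta$-strata}. He proved semistable reduction along them
for regular cones and quotient stacks $[H/G]$ over an algebraically closed
field of characteristic $0$. He also showed that the modification is canonical
when $G$ is a torus \cite[Theorem 3.5]{Od}. Bu, Halpern-Leistner,
Ib\'a\~nez N\'u\~nez and Kinjo \cite[Theorem 7.3.5]{BHLINK} then proved
existence for more general stacks and sufficiently small cones, by reduction
to \cite{AHLH}.

In these theorems the base is a discrete valuation ring and $\ev$ is a closed
immersion. The second condition is a real restriction. Outside characteristic
$0$, the general existence theorems of \cite{HL} give only \emph{weak} strata,
for which $\ev$ is finite and radicial. We remove both restrictions, and we
prove canonicity in the resulting generality.

Throughout, $\Lambda$ is a noetherian ring and $\cM$ is a quasi-separated
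algebraic stack with affine stabilizers, locally of finite type over
$\Lambda$. We fix dual lattices $N$ and $M$ of rank $r\ge1$, and a strictly
convex rational polyhedral cone $\tau\subset N_\R$ of dimension $r$. For a weak
higher $\Theta$-stratum $\cZ^+$ of type $\tau$ (Definition \ref{def:stratum}),
we write $Z\subset|\cM|$ for its image and $\cM^\circ$ for the open
complement. We call the stratum \emph{strict} if $\ev$ is a closed immersion.
For a totally ordered abelian group $\Gamma$, we let $\tau(\Gamma)$ be the set
of $q\in\Hom(M,\Gamma)$ that are nonnegative on $\tau^\vee\cap M$.

\begin{Thm}[Canonical higher $\Theta$-semistable reduction]\label{thm:A}
Let $\cZ^+$ be a weak higher $\Theta$-stratum of type $\tau$. Let $R$ be any
valuation ring over $\Lambda$, with fraction field $K$ and value group
$\Gamma$, and let $\overline R$ be a valuation ring of $\overline K$
dominating $R$. Suppose that $f\colon\Spec R\to\cM$ sends the closed point
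into $Z$ and the generic point outside $Z$.

Then there is a canonical polyhedron
\begin{equation}\label{eq:Q}
Q_f=\{q\in\tau(\Gamma_\Q)\mid \gamma_i+\pair{m_i}{q}\ge0
\text{ for } i=1,\dots,n\},
\end{equation}
where $n\ge1$, $0<\gamma_i\in\Gamma_\Q$ and $m_i\in M\setminus\tau^\vee$. For
each $q\in Q_f$ there is a canonical morphism
$f_q\colon\Spec\overline R\to\cM$ which agrees with $f$ over $\overline K$.
They have the following properties.
\begin{enumerate}[\upshape(i)]
\item The morphism $f_q$ sends the closed point outside $Z$ if and only if one
of the $n$ inequalities in \eqref{eq:Q} is an equality. Such points $q$ exist.
\item Let $Q\subset\tau(\Gamma_\Q)$ lie in no hyperplane $m^\perp$,
$0\ne m\in M$. Then $f_{\overline R}$ has an elementary modification over the
toroidal model attached to $Q$ (Example \ref{ex:Q}, Definition \ref{def:mod})
if and only if $Q\subset Q_f$. This modification is unique up to unique
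isomorphism.
\item Each $f_q$ is defined over a finite extension of $K$. If $\cZ^+$ is
strict and $R$ is henselian or of rank one, we can take an extension of degree
$[\Gamma+q(M):\Gamma]$ with the same residue field.
\end{enumerate}
\end{Thm}

The modification is canonical enough to be made in families. This needs a
condition on the cone, which we call \emph{smallness}
(Definition \ref{def:small}). It always holds when $r=1$.

\begin{Thm}[Semistable reduction in families]\label{thm:B}
Let $\cZ^+$ be a weak higher $\Theta$-stratum whose cone $\tau$ is small.
\begin{enumerate}[\upshape(i)]
\item Suppose that $\cZ^+$ is strict, and let $0\neq\xi\in\tau\cap N$. There
are a canonical weighted blow-up $b\colon\Bl_\xi\cM\to\cM$ along $Z$ and a
canonical morphism
\[\rho\colon\Bl_\xi\cM\longrightarrow\cM^\circ\]
which restricts to the identity on $b^{-1}(\cM^\circ)=\cM^\circ$.
\item In general, let $V$ be an integral noetherian scheme and
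$f\colon V\to\cM$ a morphism with $V^\circ:=f^{-1}(\cM^\circ)\ne\emptyset$.
There are a proper surjective morphism of stacks $V'\to V$, finite over
$V^\circ$, and a morphism $V'\to\cM^\circ$ which agrees with $f$ over
$V^\circ$.
\end{enumerate}
\end{Thm}

Some comments are in order. First, (i) of Theorem \ref{thm:B} modifies every
family $V\to\cM$ at once. The stack $V\times_\cM\Bl_\xi\cM$ is proper over
$V$, is unchanged over $V^\circ$, maps to $\cM^\circ$, and commutes with all
base changes in $V$.

Secondly, even for $r=1$ we know of no earlier proof of Theorem \ref{thm:B},
or of Theorem \ref{thm:A} for weak strata. By iteration, the semistable locus
of a well-ordered weak $\Theta$-stratification inherits the existence part of
the valuative criterion, in every characteristic (Theorem \ref{thm:strat}).

Thirdly, the word ``radicial'' cannot be dropped from Theorem \ref{thm:A}, nor
the word ``small'' from Theorem \ref{thm:B}. We give examples at the end,
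where we also compare our arguments with earlier ones.

Both theorems come from Theorem \ref{thm:main}, which classifies elementary
modifications over a henselian local ring. Its proof rests on an extension
lemma for equivariant sections (Lemma \ref{lem:key}). That lemma gives both
the uniqueness of modifications and the flat charts in which we construct
them.

\section{Generalities on toroidal models}

\subsection{The bases of modifications}

\begin{ntt}
All rings are $\Lambda$-algebras. We put
\[P=\tau^\vee\cap M,\qquad T=\Spec\Lambda[M],\qquad U_\tau=\Spec\Lambda[P],
\qquad\Theta_\tau=[U_\tau/T],\]
and write $\chi^m$ for the character attached to $m\in M$. Graded means
$M$-graded, so a graded ring $A$ is the same as an affine scheme with a
$T$-action. We denote by $I(A)$ the ideal generated by the $A_m$ with
$m\notin P$. For any scheme $V$, the equivariant morphisms
$U_\tau\times V\to\Spec A$ correspond, by evaluation at $1$, to the morphisms
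$V\to\Spec A/I(A)$.

A prime $\fq\subset A$ is \emph{fixed} if it contains $A_m$ for all $m\ne0$.
To \emph{shrink} at $\fq$ is to invert an element of $A_0\setminus\fq$. Every
graded ideal not contained in $\fq$ contains such an element.

A submonoid $P'\subset M$ is \emph{admissible} if it is saturated, contains
$P$, and satisfies $P'\cap(-P')=0$. It need not be finitely generated.
\end{ntt}

\begin{defn}[Models]
Let $(C,\fm,\kappa)$ be a local ring. A \emph{model} over $C$ is a graded
$C$-subalgebra $\cA=\bigoplus_mJ_m\chi^m\subset C[M]$ such that
$P_\cA:=\{m\mid J_m=C\}$ is admissible. We put
\[\ST(\cA)=[\Spec\cA/T],\qquad U_\cA=\Spec\kappa[P_\cA],\qquad
\Theta_\cA=[U_\cA/T].\]
\end{defn}

Inverting $\chi^m$ for an interior point $m$ of $P$ turns $\cA$ into $C[M]$.
Hence $\Spec C=[\Spec C[M]/T]$ is open in $\ST(\cA)$. The image of $\cA$ in
$\kappa[M]$ is $\kappa[P_\cA]$, so $\Theta_\cA$ is closed in $\ST(\cA)$. These
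two substacks meet in $\Spec\kappa$, and there is a natural morphism
$\Theta_\cA\to\Theta_{\tau,\kappa}$. We denote the origin of $U_\cA$ by $o$.

The homogeneous elements of $C[M]$ that are integral over $\cA$ span a graded
ring $\overline\cA$, which we call the integral closure of $\cA$. Since
$P_\cA$ is saturated, $\overline\cA$ is a model with the same monoid.

\begin{ex}\label{ex:Q}
Let $(R,v)$ be a valuation ring with value group $\Gamma$, and let
$Q\subset\tau(\Gamma_\Q)$ lie in no hyperplane $m^\perp$. Then
\[\cA(Q)=\bigoplus_{m\in M}
\{c\in R\mid v(c)+\pair mq\ge0\text{ for all }q\in Q\}\,\chi^m\]
is an integrally closed model. Suppose that $R$ is discrete with uniformizer
$\pi$, and that $Q$ is the truncated cone $\{q\in\tau\mid\pair{m}{q}\le1\}$
for an interior point $m$ of $P$. Then $\cA(Q)=R[P][\pi\chi^{-m}]$, and
$\ST(\cA(Q))$ is the stack $\ST_R(\tau')$ of \cite[Definition 3.1]{Od}. For
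$r=1$ it is the stack used in \cite{He,AHLH}. If instead $Q$ is a single
injective homomorphism $M\to\Gamma_\Q$, we get a base of Novikov type.
\end{ex}

\subsection{Attracted points and local structure}

\begin{defn}
Let $W$ be a quasi-separated algebraic space, locally of finite type over a
field $\kappa$, with a $T$-action and a fixed $\kappa$-point $w$. Let $D_j$ be
the graded ring of the $j$-th infinitesimal neighborhood of $w$. We say that
$W$ is \emph{weakly attracted} at $w$ if there is $\nu\ge1$ with
$I(D_j)^\nu=0$ for all $j$. We say that it is \emph{attracted} if we can take
$\nu=1$.
\end{defn}

These notions are invariant under pointed equivariant \'etale morphisms. If
$W=\Spec D$, then by Krull's intersection theorem they say that $I(D)^\nu=0$
after shrinking at $w$.

\begin{lem}\label{lem:nak}
Let $\cA\to B$ be a finite type homomorphism of graded rings. Let $\fq$ be a
fixed prime of $B$, and $\fn$ a graded ideal of $\cA$ which maps into $\fq$.
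Suppose that $I(B)^\nu\subset\fn B$. Let $B'$ be the ring obtained from $B$ by
inverting $B_0\setminus\fq$. Then $B'$ is integral over the subring generated
by $\cA$ and the $B'_m$ with $m\in P$. If $\nu=1$, it equals this subring.
\end{lem}

\begin{proof}
The ring $B'_0$ is local; call its maximal ideal $\fq_0$. Choose homogeneous
generators $b_1,\dots,b_n$ of $B$ over $\cA$. The relations
$b_i^\nu\in\fn B$, for $\deg b_i\notin P$, involve finitely many homogeneous
elements $x_1,\dots,x_l$ coming from $\cA$. So in $D=B'_0[x,b]\subset B'$
these $b_i^\nu$ lie in the ideal $\fc$ generated by those $x_j$ that come from
$\fn$.

Let $D'\subset D$ be generated by the $x_j$ and the $D_m$ with $m\in P$. Let
$E$ be the $D'$-module generated by the monomials, with all exponents $<\nu$,
in those $b_i$ whose degree is not in $P$. It suffices to show that $D=E$. We
have $D=E+\fc$. Since $\fc$ is generated by elements of $D'$, it follows that
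$D=E+\fc^j$ for all $j$.

Fix $m\in M$. By Dickson's lemma, finitely many monomials of degree $m$ in
$(x,b)$ are minimal for divisibility. Every monomial of degree $m$ is one of
them times a monomial of degree $0$. Thus $D_m$ is a finite $B'_0$-module. If
$j$ exceeds the number of factors of each minimal monomial, then
$(\fc^j)_m\subset\fq_0D_m$, because the degree $0$ factor must then involve a
generator of $\fc$. Hence $D_m=E_m+\fq_0D_m$, and Nakayama's lemma gives
$D_m=E_m$.
\end{proof}

Our main external tool is the following case of the local structure theorem of
Alper, Hall, Halpern-Leistner and Rydh. It has no noetherian hypothesis.

\begin{Thm}[{\cite[Theorems 1.4 and 1.5]{AHHLR}}]\label{thm:LS}
Let $\cW$ be a quasi-separated algebraic stack with affine stabilizers,
equipped with a morphism to $BT$. Let $\cG_x$ be the residual gerbe of a point
$x$. Let $k$ be a field and $BT_k\to\cG_x$ a syntomic (resp.\ \'etale)
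morphism over $BT$. Then there is a syntomic (resp.\ \'etale) morphism
$[\Spec A/T]\to\cW$ over $BT$ whose base change to $\cG_x$ is the given one.
\end{Thm}

Indeed, the first cited theorem gives such an extension with source affine
over some $B\mathrm{GL}_n$. The second makes the source affine over $BT$,
after passing to an \'etale neighborhood of $BT_k$. We use two cases.

\begin{enumerate}[(a)]
\item Let $w$ be a fixed point of a quasi-separated algebraic space $W$ with a
$T$-action. Taking $\cW=[W/T]$, we get an equivariant \'etale morphism
$\Spec B\to W$ whose fiber over $w$ is $w$.
\item Let $z\colon BT_k\to\cM$ be a morphism with $k$ a field of finite type
as a $\Lambda$-algebra. Let $\cG_z$ be the residual gerbe at its image. The
morphism $\Spec k\to\cG_z$ is syntomic, since finite field extensions and
group schemes of finite type over a field are local complete intersections.
Take $\cW=\cM\times BT$. We get $[Y/T]\to\cM$, with $Y$ affine of finite type
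over $\Lambda$ and flat over $\cM$, such that $Y\times_\cM\cG_z$ is a fixed
$k$-point which induces $z$.
\end{enumerate}

\section{Canonical semistable reduction in higher rank}

\subsection{Strata and elementary modifications}

\begin{defn}[cf.\ \cite{HL,Od}]\label{def:stratum}
A \emph{weak higher $\Theta$-stratum} of type $\tau$ is an open and closed
substack $\cZ^+\subset\Map(\Theta_\tau,\cM)$ such that the evaluation
$\ev\colon\cZ^+\to\cM$ at $1$ is finite and radicial. It is \emph{strict} if
$\ev$ is a closed immersion. A morphism $z\colon BT_k\to\cM$, with $k$ a
field, is \emph{central} if the composite $\Theta_{\tau,k}\to BT_k\to\cM$
belongs to $\cZ^+$.
\end{defn}

We fix $\cZ^+$. In statements with two alternatives, the first refers to the
strict case and the second to the weak case.

A field-valued point of $\cM$ has at most one lift to $\cZ^+$, up to unique
isomorphism. If the point lies in $Z$, then the lift exists when $\cZ^+$ is
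strict or the field is perfect.

\begin{lem}\label{lem:basic}
\begin{enumerate}[\upshape(i)]
\item If $s\in\cZ^+(k)$, then its restriction $z$ to the origin $BT_k$ is
central, and $\ev(s)$ specializes to the image of $z$.
\item Let $z$ be central, and let $G$ be the automorphism group of the
underlying $k$-point, with $T$ acting by conjugation. Then $G$ is attracted
(resp.\ weakly attracted) at the identity.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The multiplication $U_\tau\times\Theta_\tau\to\Theta_\tau$ gives a
morphism $U_{\tau,k}\to\Map(\Theta_\tau,\cM)$. Its value at $1$ is $s$, and
its value at the origin is the composite $\Theta_{\tau,k}\to BT_k\to\cM$. As
$U_{\tau,k}$ is irreducible, both claims follow.

(ii) The automorphisms of this composite are the equivariant morphisms
$U_\tau\to G$. They form the closed subscheme $G^+$ defined by $I(\cO(G))$.
The inclusion $G^+\to G$ is a base change of the diagonal of $\ev$. So it is
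an isomorphism (resp.\ surjective).
\end{proof}

\begin{defn}[Elementary modifications]\label{def:mod}
Let $C$ be a local ring and $f\colon\Spec C\to\cM$ a morphism whose
restriction to the closed point lifts to $s\in\cZ^+(\kappa)$. An
\emph{elementary modification} of $f$ over a model $\cA$ is a morphism
$F\colon\ST(\cA)\to\cM$ together with isomorphisms
\[F|_{\Spec C}\simeq f,\qquad F|_{\Theta_\cA}\simeq s|_{\Theta_\cA}\]
which agree on $\Spec\kappa$.
\end{defn}

If $P_\cA=P$, the second isomorphism exists exactly when $F|_{\Theta_\cA}$
belongs to $\cZ^+$, and it is then determined by the first.

\subsection{The canonical model}

We work in one of two situations.
\begin{enumerate}
\item[(S)] The stratum is strict, and $C$ is a henselian local ring.
\item[(W)] The stratum is weak, and $C$ is a normal local domain with
algebraically closed fraction field. Here we consider only integrally closed
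models.
\end{enumerate}
In (W), the ring $C$ is henselian with algebraically closed residue field.

\begin{Thm}\label{thm:main}
In situation {\upshape(S)} (resp.\ {\upshape(W)}), let
$f\colon\Spec C\to\cM$ send the closed point into $Z$. There is a model
$\cA_f$ with monoid $P$, which is finitely generated over $C$ (resp.\ is the
integral closure of a finitely generated model), with the following
properties.
\begin{enumerate}[\upshape(i)]
\item The morphism $f$ has an elementary modification over a model $\cA$ if
and only if $\cA_f\subset\cA$. The modification is unique up to unique
isomorphism.
\item Let $F_f$ be the modification over $\cA_f$. Then $F_f^{-1}(Z)$ is the
vanishing locus of $I(\cA_f)$.
\item Let $C\to D$ be a local homomorphism. If $C$ and $D$ are as in
{\upshape(S)}, then $\cA_{f_D}$ is generated over $D$ by the image of $\cA_f$.
If $D$ is as in {\upshape(W)}, it is the integral closure of the algebra so
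generated.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm:A}, assuming Theorem \ref{thm:main}]
Apply case (W) to $C=\overline R$. Then $\cA_f$ is the integral closure of
$\overline R[P][c_1\chi^{m_1},\dots,c_n\chi^{m_n}]$, with $m_i\notin P$ and
$c_i$ nonzero nonunits. The $c_i\chi^{m_i}$ generate $I(\cA_f)$ up to radical.
Since the generic point maps outside $Z$, Theorem \ref{thm:main}(ii) gives
$n\ge1$. Put
\[Q_f=\{q\in\Hom(M,\Gamma_\Q)\mid v(c)+\pair mq\ge0
\text{ for all }c\chi^m\in\cA_f\}.\]
These inequalities are stable under sums, products and integral dependence. So
$Q_f$ has the form \eqref{eq:Q} with $\gamma_i=v(c_i)$. It does not depend on
$\overline R$, because any two choices are conjugate. Since
$\cA_f\subset\cA(Q)$ means exactly that $Q\subset Q_f$, we obtain (ii).

For $q\in Q_f$, choose a homomorphism $t\colon M\to\overline K^\times$ with
$v\circ t=q$. The homomorphism $\cA_f\to\overline R$,
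$c\chi^m\mapsto c\,t(m)$, gives
\[f_q\colon\Spec\overline R\longrightarrow\ST(\cA_f)
\xrightarrow{\,F_f\,}\cM.\]
Two choices of $t$ differ by an element of $T(\overline R)$, so they give
canonically isomorphic morphisms. The generic point lands in the open substack
$\Spec\overline R$ of $\ST(\cA_f)$, where $F_f=f$. By
Theorem \ref{thm:main}(ii), the closed point maps outside $Z$ exactly when
some $c_i\,t(m_i)$ is a unit. This is the criterion in (i). To find such a
$q$, choose $\xi\in\tau\cap N$ with $\pair{m_1}{\xi}<0$, and take
$q=c(\xi)\xi$, where
\begin{equation}\label{eq:c}
c(\xi)=\min_{i\,:\,\pair{m_i}{\xi}<0}\ \frac{\gamma_i}{-\pair{m_i}{\xi}}.
\end{equation}

It remains to prove (iii). As $\cM$ is locally of finite presentation, $f_q$
and its identification with $f$ over $\overline K$ descend to a finite
extension of $K$. Now suppose that $\cZ^+$ is strict, and put
$\Gamma'=\Gamma+q(M)$. By successively adjoining roots of prime order, we find
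$K'/K$ of degree at most $[\Gamma':\Gamma]$ whose value group contains
$\Gamma'$. By the fundamental inequality, its degree is $[\Gamma':\Gamma]$ and
its valuation ring $R'$ has the same residue field as $R$.

If $R$ is henselian, case (S) gives $\cA_f$ and $F_f$ over $R$, compatibly
with the above by Theorem \ref{thm:main}(iii). We can take $t\in T(K')$, so
$f_q$ is defined over $R'$. If $R$ has rank one, the same argument defines
$f_q$ over the henselization of $R'$. It is then defined on an \'etale
neighborhood of the closed point of $\Spec R'$ which is an isomorphism over
that point. This neighborhood and the open subscheme $\Spec K'$ form a
Nisnevich square, so we can glue with $f_{K'}$.
\end{proof}

\begin{Rem}[Irrational directions]\label{rem:irr}
By Theorem \ref{thm:main}(iii), the inequalities \eqref{eq:Q} remain valid
over any extension of valuation rings. Suppose that $\Gamma\subset\R$, and
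pass to an extension with value group $\R$. Then \eqref{eq:c} makes sense for
every real $\xi\in\tau$, with $\min\emptyset=\infty$. If $c(\xi)<\infty$, then
$c(\xi)\xi$ is the only point $q\in Q_f$ on the ray through $\xi$ for which
$f_q$ leaves $Z$.

Suppose also that $R$ is discrete and $\xi$ has rational rank $r$. Then all
indices $i$ attaining the minimum have the same $m_i/\gamma_i$. So $Q_f$ is a
truncated cone near the ray through $\xi$, and its outer wall is the wall
$\tau'$ of \cite[Theorem 3.5]{Od}. Theorem \ref{thm:A}(ii) shows that the wall
and the modification are unique, whatever the stabilizers of $\cM$ are.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We proceed in three steps. Step 1 extends equivariant sections and proves
uniqueness. Step 2 constructs charts. Step 3 constructs $\cA_f$ in a chart and
descends it.

\medskip\noindent\textbf{Step 1: extension of sections.}

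\begin{lem}[Key lemma]\label{lem:key}
Let $\cA$ be a model over a henselian local ring $C$. Let $W$ be a
quasi-separated algebraic space with a $T$-action, and let $W\to\Spec\cA$ be
equivariant and locally of finite type. Let $s_1$ and $s_0$ be equivariant
sections over $\Spec C[M]$ and over $U_\cA$ which agree over
$\Spec\kappa[M]$. Suppose that the fiber $W_o$ is attracted (resp.\ weakly
attracted) at $w=s_0(o)$.

Then $s_1$ and $s_0$ extend to a unique equivariant $\cA$-morphism
$\Spec\cA\to W$ (resp.\ $\Spec\overline\cA\to W$).
\end{lem}

\begin{proof}
By Theorem \ref{thm:LS}(a), choose an equivariant \'etale morphism
$\Spec B\to W$ whose fiber over $w$ is $w$. Let $\fq\subset B$ be the
corresponding fixed prime.

We first lift $s_0$ to $\Spec B$. The pullback $E\to U_\cA$ of $\Spec B\to W$
along $s_0$ is equivariant, \'etale, separated and quasi-compact. Hence $E$ is
quasi-affine. Its fiber over $o$ is one rational point. To find an equivariant
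section, we may descend $E$ to $\Spec\kappa[P']$ for a finitely generated
admissible $P'\subset P_\cA$. Then $E$ is normal and noetherian. Let $E'$ be
its component through the point over $o$. The graded domain $\cO(E')$ contains
$\kappa[P']$ and embeds in the completion of $\kappa[P']$ at $o$. This
embedding sends $\cO(E')_m$ into $\kappa[P']_m$, so $\cO(E')=\kappa[P']$. Thus
$E'$ is an invariant open subset of $\Spec\kappa[P']$ containing $o$, and is
therefore all of it. We obtain a graded homomorphism
$\varphi_0\colon B\to\kappa[P_\cA]$ which lifts $s_0$ and sends $o$ to $\fq$.

Since $C$ is henselian, the restriction of $s_1$ to the identity section
$\Spec C$ lifts to $\Spec B$, compatibly with $\varphi_0$. By equivariance we
get a graded $\cA$-algebra homomorphism
\[\varphi\colon B\longrightarrow C[M]\]
which lifts $s_1$ and reduces to $\varphi_0$ modulo $\fm$. In particular,
$\varphi$ sends $B_0\setminus\fq$ to units of $C$.

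Let $\fn\subset\cA$ be the ideal of $o$. Since $\Spec B/\fn B$ is \'etale over
$W_o$, we can shrink so that $I(B)^\nu\subset\fn B$, with $\nu=1$ in the
attracted case. For $m\in P$ we have $\cA_m=C\chi^m$, so $\varphi$ sends every
element of degree $m$ into $\cA$. By Lemma \ref{lem:nak}, $\varphi(B)$ lies in
$\cA':=\cA$ (resp.\ $\cA':=\overline\cA$). This proves existence.

For uniqueness, let $s\colon\Spec\cA'\to W$ be any extension. The space
$\Spec B\times_{W,s}\Spec\cA'$ has the sections $\varphi$ and $\varphi_0$, and
its fiber over $o$ is a reduced point, which is attracted. Apply the existence
statement to this space and the model $\cA'$. It shows that $s$ lifts to a
homomorphism $B\to\cA'$ whose composite with $\cA'\subset C[M]$ is $\varphi$.
Hence $s$ is determined.
\end{proof}

Let $F$ and $F'$ be elementary modifications of $f$ over $\cA$. Let $W$ be the
pullback of $\mathrm{Isom}(F,F')$ to $\Spec\cA$. The isomorphisms in
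Definition \ref{def:mod} give sections $s_1$ and $s_0$. The fiber $W_o$ is the
group $G$ of Lemma \ref{lem:basic}(ii), and $s_0(o)$ is its identity. So Lemma
\ref{lem:key} gives a unique isomorphism of modifications $F\simeq F'$. This
is the uniqueness in (i).

\medskip\noindent\textbf{Step 2: adapted charts.}
Let $Y=\Spec A$, with $A$ a graded $\Lambda$-algebra of finite type, and let
$p\colon[Y/T]\to\cM$ be a morphism. We also write $p$ for $Y\to\cM$. Put
$Y^+=\Spec A/I(A)$. The action extends to $U_\tau\times Y^+\to Y$, which gives
$Y^+\to\Map(\Theta_\tau,\cM)$. We call $Y$ a \emph{chart} if $p$ is flat and
this morphism lands in $\cZ^+$.

A chart is \emph{adapted} if $Y\times_\cM\cZ^+\to Y$ factors through $Y^+$
scheme-theoretically (resp.\ set-theoretically). In that case
$p^{-1}(Z)=|Y^+|$.

For a field $\kappa$ and a fixed point $y\in Y(\kappa)$, put
$Y_y=Y\times_{\cM,\,p(y)}\Spec\kappa$. This space has a $T$-action and a
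natural fixed point, which we again call $y$.

\begin{lem}\label{lem:fiber}
Let $y$ be a fixed point of a chart $Y$. Suppose that $Y_y\to Y$ factors
through $Y^+$ scheme-theoretically (resp.\ set-theoretically). Then $Y_y$ is
attracted (resp.\ weakly attracted) at $y$. This applies to every fixed point
of an adapted chart.
\end{lem}

\begin{proof}
Choose an equivariant \'etale neighborhood $\Spec B\to Y_y$ of $y$, by Theorem
\ref{thm:LS}(a). The point $y$ induces a central morphism $BT_\kappa\to\cM$,
and the fiber of $Y_y\to Y_\kappa$ over $y$ is the group $G$ of
Lemma \ref{lem:basic}(ii). After shrinking, Lemma \ref{lem:nak} therefore
applies to $A\otimes_\Lambda\kappa\to B$ and the ideal of $y$. So the
localization $B'$ equals (resp.\ is integral over) the subring $B''$ generated
by $A\otimes_\Lambda\kappa$ and the $B'_m$ with $m\in P$.

A homogeneous element of $B''$ of degree outside $P$ lies in $I(A)B'$. By
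hypothesis it is zero (resp.\ nilpotent). This settles the strict case. In the
weak case, an element $b\in B'_m$ with $m\notin P$ satisfies an equation
$b^l+\sum_{i=1}^{l} e_ib^{l-i}=0$ with $e_i\in B''_{im}$. As $P$ is saturated,
the $e_i$ are nilpotent, and hence so is $b$. Since $B'$ is noetherian,
$I(B')$ is nilpotent.

Finally, $p(y)$ lifts to $\cZ^+(\kappa)$, so $Y_y\to Y$ factors through
$Y\times_\cM\cZ^+$. This gives the last assertion.
\end{proof}

For a chart $Y$ and a homomorphism $g\colon A\to C$, define
\begin{equation}\label{eq:Ag}
\cA_g=C[P]\bigl[\,g(a)\chi^{\deg a}\mid a\in A\text{ homogeneous}\,\bigr]
\subset C[M].
\end{equation}
This is a finitely generated $C$-algebra. The graded homomorphism
$A\to\cA_g$, $a\mapsto g(a)\chi^{\deg a}$, defines
$F_g\colon[\Spec\cA_g/T]\to[Y/T]\to\cM$. We have $I(\cA_g)=I(A)\cA_g$. Hence,
if $Y$ is adapted,
\begin{equation}\label{eq:pre}
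F_g^{-1}(Z)=V(I(\cA_g)).
\end{equation}

Suppose that $C$ is local and that its closed point maps into $Y^+$. Then
$\cA_g$ is a model with monoid $P$, and $F_g$ is an elementary modification of
$p\circ g$. The orbit map of the closed point extends to
$U_{\tau,\kappa}\to Y$. We call the image of the origin the \emph{limit} of
$g$.

\begin{lem}\label{lem:min}
In this situation, suppose that $C$ is henselian and that $Y_y$ is attracted
(resp.\ weakly attracted) at the limit $y$ of $g$. If $p\circ g$ has an
elementary modification $F$ over any model $\cA$, then $\cA_g\subset\cA$
(resp.\ $\cA_g\subset\overline\cA$).
\end{lem}

\begin{proof}
Take $W=Y\times_{\cM,F}\Spec\cA$. The orbit map of $g$ gives a section $s_1$
over $\Spec C[M]$. The morphism $U_\cA\to U_{\tau,\kappa}\to Y$ gives a
section $s_0$. Here we use the two isomorphisms of Definition \ref{def:mod}.
The pointed fiber $(W_o,s_0(o))$ is $(Y_y,y)$. By Lemma \ref{lem:key}, the
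homomorphism $A\to C[M]$, $a\mapsto g(a)\chi^{\deg a}$, has image in $\cA$
(resp.\ $\overline\cA$).
\end{proof}

\begin{lem}\label{lem:chart}
Every point of $Z$ lies in the image of an adapted chart.
\end{lem}

\begin{proof}
The image of a chart is open, and every nonempty closed subset of $\cZ^+$
contains a finite type point. So it suffices to treat $\ev(s)$, where
$s\in\cZ^+(k)$ and $k$ is a field of finite type as a $\Lambda$-algebra. By
Lemma \ref{lem:basic}(i), it suffices to treat the central point $z$ to which
it specializes.

Take $Y$ and its fixed $k$-point $y$ from Theorem \ref{thm:LS}(b). The locus
in $Y^+$ which maps to $\cZ^+$ is open and closed, hence invariant, and it
contains $y$. After shrinking at $y$, we may therefore assume that $Y$ is a
chart. The morphism $Y_y\to Y$ factors through $y\in Y^+$. By
Lemma \ref{lem:fiber}, $Y_y$ is attracted (resp.\ weakly attracted) at $y$.

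Write $Y\times_\cM\cZ^+=\Spec A'$, where $A'$ is a finite graded $A$-algebra.
It has a single point over $y$, with residue field $k$. Let $C$ be the
henselization of $A'$ at this point, and $g\colon A\to C$ the natural map. The
limit of $g$ is $y$. The morphism $\Spec C\to\cZ^+$ is a morphism
$\Theta_{\tau,C}\to\cM$, and this is an elementary modification of $p\circ g$
over the model $C[P]$.

By Lemma \ref{lem:min}, every $g(a)\chi^{\deg a}$ lies in (resp.\ is integral
over) $C[P]$. So $g(a)$ is zero (resp.\ nilpotent) whenever $\deg a\notin P$.
Thus the finite graded $A$-module $I(A)^\nu A'$ vanishes at $y$, for $\nu=1$
(resp.\ for some $\nu$). Its annihilator is graded, so the module vanishes
after shrinking at $y$. The chart is then adapted.
\end{proof}

\noindent\textbf{Step 3: construction and descent.}
Choose an adapted chart $Y$ whose image contains the image of the closed point
of $\Spec C$. Then $Y\times_\cM\Spec C$ is faithfully flat and locally of
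finite presentation over $C$. By \cite[IV, 17.16.2]{EGA}, and since $C$ is
henselian, there are a finite free local $C$-algebra $C'$ and a lift
$g\colon\Spec C'\to Y$ of $f_{C'}$. The closed point of $\Spec C'$ maps into
$p^{-1}(Z)=|Y^+|$.

In case (W), the quotient of $C'$ by a prime over $(0)$ is $C$, so we may take
$C'=C$. Put $\cA_f=\overline{\cA_g}$, and let $F_f$ be the pullback of $F_g$.
Lemmas \ref{lem:fiber} and \ref{lem:min} give the ``only if'' part of (i), and
pulling back $F_f$ gives the ``if'' part. The ideal $I(\cA_f)$ has the same
radical as $I(\cA_g)\cA_f$, so \eqref{eq:pre} gives (ii).

In case (S), the same argument proves (i) and (ii) for $f_{C'}$, with the
model $\cA_g$. It does so over any henselian local ring over which a lift
exists. In particular $\cA_g$ does not depend on the lift, being the smallest
model that carries a modification.

The tensor powers of $C'$ over $C$ are finite products of henselian local
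rings. So the two pullbacks of $\cA_g$ to $C'\otimes_CC'$ coincide. By Step 1
the two pullbacks of $F_g$ are uniquely isomorphic, and uniqueness gives the
cocycle condition. By faithfully flat descent we obtain a finitely generated
model $\cA_f$ with $\cA_f\otimes_CC'=\cA_g$, and a morphism $F_f$ extending
$f$. Its restriction to $\Theta_{\tau,\kappa}$ belongs to $\cZ^+$, as this
holds after a field extension. The inclusion in (i) and the equality in (ii)
can be checked after the base change to $C'$, so they hold.

Finally, \eqref{eq:Ag} is compatible with change of rings. This gives (iii),
after replacing $D$ by a local factor of $C'\otimes_CD$ in case (S), and after
extending $C\to D$ to $C'$ in case (W).
\end{proof}

\subsection{Modifications in families}

\begin{defn}\label{def:small}
Let $\cI$ be the ideal of the scheme-theoretic image of $\cZ^+$. We call
$\tau$ \emph{small} if $r=1$, or if for every central $z$ all degrees that
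occur in the graded vector space $z^*\cI$ lie in the interior of
$-\tau^\vee$.
\end{defn}

For a strict stratum, this asks that the conormal weights be negative on
$\tau\setminus\{0\}$.

Assume that $\tau$ is small. In Lemma \ref{lem:chart} we can then arrange that
$|Y^+|$ is cut out by homogeneous elements $a_1,\dots,a_l$ whose degrees lie
in the interior of $-\tau^\vee$. For $r=1$ this is automatic. Otherwise, by
flatness $z^*\cI$ is the fiber of the ideal $\cI A$ at $y$; we lift a
homogeneous basis of it and shrink. We call such adapted charts small.

Each $\deg a_j$ generates $M$ as a monoid together with $P$. Hence, for a
small chart and any $g\colon A\to C$,
\begin{equation}\label{eq:triv}
\cA_g=\cO[M]\quad\text{over the complement of }(p\circ g)^{-1}(Z).
\end{equation}

\begin{Thm}\label{thm:univ}
Suppose that $\cZ^+$ is strict and $\tau$ is small. There are a graded
$\cO_\cM$-subalgebra $\cA=\bigoplus_m\mathcal J_m\chi^m\subset\cO_\cM[M]$ of
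finite type, and a morphism
\[F\colon\ST(\cA)=[\Spec_\cM\cA/T]\longrightarrow\cM\]
extending the identity of $\cM$, with the following properties. Over
$\cM^\circ$ we have $\cA=\cO[M]$. For every $f$ as in case {\upshape(S)} of
Theorem \ref{thm:main}, the image of $f^*\cA$ in $C[M]$ is $\cA_f$, and $F$
induces $F_f$.

These properties determine $(\cA,F)$ up to unique isomorphism. Moreover
$F^{-1}(Z)=V(I(\cA))$.
\end{Thm}

\begin{proof}
Consider affine schemes $V$ with a flat morphism $f\colon V\to\cM$, locally of
finite presentation, which either factors through $\cM^\circ$ or has a lift
$g$ to a small chart. These cover $\cM$. Attach to $V$ the pair $(\cO[M],f)$
in the first case, and the pair $(\cA_g,F_g)$ in the second.

Pull such a pair back to the strict henselization of $V$ at a point. If the
point maps into $Z$, we get the canonical pair of Theorem \ref{thm:main}.
Otherwise we get $(\cO[M],f)$, by \eqref{eq:triv}. So two choices of data on
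the same $V$ give the same algebra.

Now consider the \'etale sheaf on $V$ of isomorphisms between the two
morphisms to $\cM$ that are compatible with $f$. As $\cM$ is locally of finite
presentation, its stalks are the sets of such isomorphisms over the strict
henselizations. By Theorem \ref{thm:main}(i), each stalk has exactly one
element. So the sheaf has a unique global section.

The pairs commute with flat base change, and hence descend to a pair $(\cA,F)$
on $\cM$. The same argument shows that it is unique. The remaining assertions
can be checked after lifting to a chart, where they follow from Step 3 and
\eqref{eq:pre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) For $j\in\Z$ let $\cI_j$ be the sum of the ideals $\mathcal J_m$ with
$\pair m\xi\le-j$. Put
\[\cR=\bigoplus_{j\in\Z}\cI_ju^j\subset\cO_\cM[u^{\pm1}].\]
This algebra is generated by $u^{-1}$ and the image of $\cA$ under
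$\chi^m\mapsto u^{-\pair m\xi}$, so it is of finite type. We have $\cI_j=\cO$
for $j\le0$. For $j>0$, the vanishing locus of $\cI_j$ is $Z$. Define
\begin{equation}\label{eq:Bl}
\Bl_\xi\cM=\bigl[\bigl(\Spec_\cM\cR\setminus V(\cR_{>0})\bigr)/\G_m\bigr].
\end{equation}
After inverting an element of positive degree, $\cR$ and $\cR_{\ge0}$ become
equal. So \eqref{eq:Bl} is the stacky Proj of the finitely generated algebra
$\cR_{\ge0}$, that is, the weighted blow-up of $(\cI_j)$ in the sense of
\cite{QR}. It is proper over $\cM$, and it is an isomorphism over $\cM^\circ$.

The homomorphism $\cA\to\cR$ induces $\Bl_\xi\cM\to\ST(\cA)$. Let $\rho$ be
its composite with $F$. If $\pair m\xi<0$, then $m\notin P$. Hence
$\cR_{>0}\subset I(\cA)\cR$, and $\Bl_\xi\cM$ avoids
$V(I(\cA))=F^{-1}(Z)$. Thus $\rho$ lands in $\cM^\circ$. Over $\cM^\circ$ it
is the identity.

(ii) Let $V^+$ be the normalization of $V$ in an algebraic closure of its
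function field. Its local rings are as in (W). By Step 3, Zariski locally on
$V^+$ the morphism $f$ factors through $\cM^\circ$ or lifts to a small chart.
Repeat the proof of Theorem \ref{thm:univ} in the Zariski topology, using
$\overline{\cA_g}$ in place of $\cA_g$. This gives a pair $(\cA,F)$ on $V^+$.
Fix $0\neq\xi\in\tau\cap N$. As in (i), we obtain an algebra $\cR$ on $V^+$, a
stack $\Bl^+$ defined by \eqref{eq:Bl}, and a morphism
$\rho\colon\Bl^+\to\cM^\circ$ which agrees with $f$ over $V^\circ$.

There is a finite affine open cover of $V^+$ on each member of which $\cR$ is
integral over a finitely generated graded algebra. After replacing $V$ by a
finite cover, we may assume that this open cover comes from $V$. Regard $\cR$
as a quasi-coherent $\cO_V$-algebra. It is then the filtered union of graded
subalgebras $\cR_\lambda$ of finite type, over which it is integral, and which
contain $u^{\pm1}$ over $V^\circ$.

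Let $\Bl_\lambda$ be defined from $\cR_\lambda$ by \eqref{eq:Bl}. The degree
zero part of $\cR_\lambda$ is finite over $\cO_V$. So $\Bl_\lambda\to V$ is
proper, it is finite and surjective over $V^\circ$, and hence it is
surjective. By integrality, $V(\cR_{>0})$ is the preimage of
$V((\cR_\lambda)_{>0})$. Thus $\Bl^+=\varprojlim\Bl_\lambda$, with finite
transition maps. Since $\cM^\circ$ is locally of finite presentation, $\rho$
and its identification with $f$ over $V^\circ$ descend to some
$V'=\Bl_\lambda$.
\end{proof}

\subsection{Iteration along a stratification}

A \emph{weak higher $\Theta$-stratification} consists of an increasing family
of open substacks $\cM_{\le c}$, indexed by a totally ordered set with least
element $0$, subject to two conditions. Each point of $\cM$ lies in a smallest
$\cM_{\le c}$. For $c>0$, the complement $Z_c$ of
$\bigcup_{c'<c}\cM_{\le c'}$ in $\cM_{\le c}$ is the image of a weak higher
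$\Theta$-stratum of $\cM_{\le c}$, of some type $\tau_c$.

We put $\cM^{\rm ss}=\cM_{\le0}$. Following \cite{AHLH}, we call the
stratification \emph{well-ordered} if, for each point $x$, the indices $c$
such that $Z_c$ meets the closure of $x$ form a well-ordered set.

\begin{Thm}\label{thm:strat}
Let $\cM$ carry a well-ordered weak higher $\Theta$-stratification.
\begin{enumerate}[\upshape(i)]
\item Let $R$ be a valuation ring, and let $f\colon\Spec R\to\cM$ send the
generic point into $\cM^{\rm ss}$. After a finite extension of $K$, the
morphism $f_K$ extends to $\Spec R\to\cM^{\rm ss}$. In particular, if a
morphism from $\cM$ to a separated scheme satisfies the existence part of the
valuative criterion, then so does its restriction to $\cM^{\rm ss}$.
\item Suppose that the strata are strict, the cones are small, and the index
set is well-ordered. Choose $0\ne\xi_c\in\tau_c$ integral for each $c$. For
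every quasi-compact stack $V$ and every $f\colon V\to\cM$, there are a
canonical proper morphism $V'\to V$, which is an isomorphism over
$f^{-1}(\cM^{\rm ss})$, and a canonical morphism $V'\to\cM^{\rm ss}$ which
agrees with $f$ over this locus.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) If the closed point maps into $Z_c$, then $f$ factors through
$\cM_{\le c}$. Theorem \ref{thm:A} replaces $f$ by a family whose closed point
has smaller index. All these points lie in the closure of the image of
$\Spec K$, so the process stops. For the last assertion, note that the old and
new families give the same morphism to the separated scheme.

(ii) Let $c$ be the least index with $f(V)\subset\cM_{\le c}$. If $c>0$,
replace $V$ by $V\times_{\cM_{\le c}}\Bl_{\xi_c}\cM_{\le c}$, and $f$ by
$\rho$. The new base is quasi-compact, so its index is smaller than $c$. The
process stops.
\end{proof}

\subsection*{Notes on the hypotheses and on related work}

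In the examples below, $\Lambda$ is a field and $R=\Lambda[[\pi]]$.

\begin{enumerate}[(1)]
\item \emph{A finite evaluation map is not enough.} Let $\cM=[\A^2/\G_m]$,
with coordinates $x,y$ of degrees $1,-1$. The two axes give two components of
$\Map(\Theta,\cM)$. Their union is finite and unramified over $\cM$, with
image $\{xy=0\}$. The function $xy$ is invariant, so no modification of the
family $(\pi,\pi)$ leaves this image.

\item \emph{The direction cannot always be prescribed.} Let $\tau=\R^2_{\ge0}$
and $\cM=[\A^2/T]$, where $x,y$ have degrees $(1,-1)$ and $(-1,1)$. The origin
is a strict stratum of type $\tau$, and $\A^2$ is an adapted chart. For
$f=(\pi,0)$ we find $Q_f=\{q\in\tau\mid q_2-q_1\le1\}$. So $c(\xi)=\infty$
whenever $\xi_1\ge\xi_2$. If the modification in \cite[Theorem 3.5(i)]{Od} is
to induce the filtration given by the stratum, one must therefore assume
$c(\xi)<\infty$ there. For small cones this holds for all $\xi\ne0$.

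\item \emph{Theorem \ref{thm:B} fails without smallness.} Keep the stack of
(2), and let $V=\A^2$. Suppose that $V'\to V$ is proper and an isomorphism
away from the origin, and that $V'\to\cM^\circ$ extends the given map. We may
assume that $V'$ is reduced and $V^\circ$ is dense in it. The fiber over the
origin is connected, by Zariski's connectedness theorem. Hence the locus
$xy=0$ in $V'$ is connected. But it surjects onto the locus $xy=0$ in
$\cM^\circ$, which consists of two closed points. This is a contradiction.

\item The idea of working in a chart in which the stratum becomes an attractor
is due to \cite[\S6]{AHLH}. There it is carried out with smooth charts for
strict strata of rank one, and the modification is found by a minimum like
\eqref{eq:c}. The new points in Step 2 are the use of flat charts, which makes
weak strata accessible, and Lemma \ref{lem:min}, which makes the result
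independent of the chart. We do not use the semistable reduction theorems of
\cite{AHLH,BHLINK,Od}.

\item Higher strata, toroidal bases and the question of canonicity come from
\cite{Od}. Earlier versions of that paper also discussed more general
valuation rings. The models $\cA(Q)$ are versions of the toric schemes over
valuation rings in \cite{Gu}. In rank one, the algebra \eqref{eq:Ag} is close
to Drinfeld's interpolation \cite{Dr} and to the partial compactification of a
$\G_m$-action in \cite{BDF}.

\item In \cite[\S7.3]{BHLINK}, real $\Theta$-stratifications are perturbed to
ordinary ones without changing the strata. Whenever that result applies,
Theorem \ref{thm:B} with $r=1$ applies to the perturbed strata.
\end{enumerate}

\end{document}
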